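\documentclass[prd,floatfix,nofootinbib,preprint,12pt,tightenlines,fleqn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\bsubeqs}{\begin{subequations}}
\newcommand{\esubeqs}{\end{subequations}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{Power-law screening and long-range wakes of static fields\\ induced by small black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\vspace*{2.5mm}\noindent
We solve the one-loop Maxwell equations far from a small evaporating black hole, in the hard-loop
approximation, for all localised stationary sources and at any distance from them. The exponential screening
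proposed earlier does not occur. Currents circulating on spheres around the hole are screened by an
anomalous power of the radius, the flux of a magnetic monopole is only redistributed, and a charge or a
generic current acquires a field that decreases as $1/r$. These solutions are linearly stable.
\end{abstract}

\maketitle

\section{Introduction}

A black hole of mass $M \ll 10^{16}\,\text{g}$ has a Hawking temperature $T_H = 1/(8\pi M)$~\cite{Hawking}
well above the electron mass, so it emits electrons and positrons that are effectively massless.
Emelyanov found that photons at a distance $R \gg r_H = 2M$ from the hole then have an effective mass
$m_\gamma \propto 1/R$, and argued that electric charges are Debye screened~\cite{Emelyanov-mass,Emelyanov-IAU}.
Using the two-point function of~\cite{Emelyanov-kinetic}, he extended this to magnetic fields
in~\cite{Emelyanov}. The main result there is that, at a distance $d$ from a monopole of charge $q_m$,
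\beqa\label{eq:yukawa}
\bB &=& -\nabla\varphi_m\,, \qquad \varphi_m \;\approx\; \frac{q_m}{4\pi d}\,e^{-d/\bar r_D}\,,
\qquad \bar r_D \;\approx\; 2.65/m_\gamma\,.
\eeqa

That calculation treats the Hawking flux as homogeneous and is restricted to $d \ll R$, whereas
$\bar r_D \approx 200\,R$. It therefore leaves open whether a field is ever screened appreciably, and by
what law. Plasma properties of the flux, including a plasma mass proportional to $1/R$, have also been
discussed in connection with black-hole photospheres~\cite{Heckler,MacGibbon}, and the fluctuating total
charge of the hole has recently been treated in quantum electrodynamics~\cite{Vasquez}. We know of no work
that solves for the fields of a source in the inhomogeneous flux.

We do so here, for the massless fermions considered in~\cite{Emelyanov} and to leading order in $r_H/r$,
where $r$ is the distance from the hole. The hole enters through a single number $\kappa = m_\gamma R$,
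which we express through the exact greybody factors. The non-local one-loop equations reduce, for both
photon polarisations, to a wave equation with an inverse-square potential. Its static exponents are
\beqa\label{eq:lambda}
\lambda_l &=& \sqrt{\big(l+\tfrac12\big)^2 + \kappa^2} - \tfrac12
\;=\; l + \frac{\kappa^2}{2l+1} + \text{O}(\kappa^4)\,.
\eeqa
The consequences are as follows.
\begin{enumerate}
\item No static field is screened exponentially.
\item Currents without a radial component are screened by a power law. Their multipoles decrease as
$r^{-\lambda_l-2}$ instead of $r^{-l-2}$. The relative change of $\bB$ in the energy norm is at most
$4\kappa^2/(9+4\kappa^2)$, and this constant is optimal.
\item The field of a monopole is given at all distances by Eq.~\eqref{eq:monopole}, which replaces
Eq.~\eqref{eq:yukawa} and differs from it already for $d \ll R$.
\item A charge or a generic stationary current produces transverse electric and magnetic fields that
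decrease as $1/r$, more slowly than in vacuum.
\item There are no growing modes. After a source is switched on, each multipole of the field tends to the
static solution.
\end{enumerate}

We use Heaviside--Lorentz units with $c = G = k_\text{B} = \hbar = 1$, so that $e^2 = 4\pi\alpha$.

\section{Static fields in Hawking flux}

\subsection{Induced fermion current}
\label{subsec:current}

Let a neutral Schwarzschild black hole sit at the origin. External sources are confined to a shell
$r_1 \leq r \leq r_2$, and $r_1$, like every scale on which the field varies, is much larger than $r_H$.
We write $\bn = \mathbf{x}/r$, mark components orthogonal to $\bn$ by $\perp$, and define
\beqa
\partial_\pm &\equiv& \partial_t \pm \partial_r\,, \qquad
\bD \;\equiv\; r\nabla_\perp\,, \qquad {\star}\mathbf{V} \;\equiv\; \bn\times\mathbf{V}\,.
\eeqa
Thus $\bD$ and $\bD\cdot$ are the gradient and divergence on the unit sphere, and $\star^2 = -1$ on
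transverse vectors.

In the Unruh state~\cite{Unruh}, the modes that leave the hole have the occupation number
$1/(e^{\beta\omega}+1)$ with $\beta = 1/T_H$, and those that come from infinity are empty. The mean
current in an electromagnetic field is a vacuum term plus a sum over the occupied modes, each evolved in
that field. The vacuum term describes the running of the charge and curvature corrections, and we drop it
as in~\cite{Emelyanov}. The mode sum is evaluated in Appendix~\ref{app:modes} to leading order in
$1/(\omega r) \sim r_H/r$, which is the hard-loop approximation. It gives
\bsubeqs\label{eq:response}
\beqa
\bj_\text{ind} &=& \rho_\text{ind}\,\bn + \frac{\kappa^2}{r^3}\,\bP\,,
\label{eq:response-a}\\[1mm]
\partial_+\bP &=& r\,(\bE + \bn\times\bB)_\perp\,,
\label{eq:response-b}\\[1mm]
\partial_+\big(r^2\rho_\text{ind}\big) &=& -\frac{1}{r^2}\,\bD\cdot\big(\kappa^2\bP\big)\,.
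\label{eq:response-c}
\eeqa
\esubeqs
Both $\bP$ and $r^2\rho_\text{ind}$ vanish at $r = 0$, because the flux leaves the hole undeflected and
neutral. Up to the charge of a particle, $\bP/r$ is the transverse momentum that the Lorentz force has given
it on its way out. The constant is
\beqa\label{eq:kappa}
\kappa^2 &=& \alpha\int\frac{d\dot N}{\omega}
\;=\; \frac{2\alpha}{\pi}\int\limits_0^\infty\frac{d\omega}{\omega}\,
\frac{\Gamma_\omega}{e^{\beta\omega}+1}\,,
\eeqa
where $\dot N$ is the emission rate of electrons and positrons, and $\Gamma_\omega$ is the transmission
probability of one helicity state summed over angular modes. Since $\Gamma_\omega$ depends only on
$M\omega$, the value of $\kappa$ is independent of $M$.

One has $\Gamma_\omega \approx 2(M\omega)^2$ at low frequency and $\Gamma_\omega \approx 27(M\omega)^2$ at
high frequency~\cite{Page,MacGibbon}, so the integral converges. Reference~\cite{Emelyanov} uses the second
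expression at all frequencies, which yields
\beqa\label{eq:kappa-go}
\kappa^2 &=& \frac{9\alpha}{128\pi} \;\approx\; 1.6{\times}10^{-4}\,.
\eeqa
We use this value only for illustration. The Maxwell equations with the current~\eqref{eq:response} are
solved below exactly, for any $\kappa > 0$.

\subsection{One-loop vacuum polarisation tensor}

Consider first a small region around $r = R$, where $\bn$ is constant. In the gauge $A^0 = A_r$,
Eq.~\eqref{eq:response-b} gives $\bP = -R\bA_\perp$. The Fourier transform of Eqs.~\eqref{eq:response}
is then $j_\text{ind}^\mu = -\Delta\Pi^{\mu\nu}A_\nu$ with
\beqa\label{eq:tensor}
\Delta\Pi^{\mu\nu}(k) &=& m_\gamma^2\left[\eta^{\mu\nu} - \frac{n^\mu k^\nu + k^\mu n^\nu}{nk + i0}
+ \frac{k^2\,n^\mu n^\nu}{(nk + i0)^2}\right], \qquad m_\gamma \;=\; \frac{\kappa}{R}\,,
\eeqa
where $n^\mu = (1,\bn)$. With Eq.~\eqref{eq:kappa-go}, this is also the limit $\beta k^\mu \to 0$ of the
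loop integral in~\cite{Emelyanov}, including its normalisation. Its agreement with the Lorentz force is an
instance of the equivalence of hard loops and collisionless kinetic theory~\cite{Mrowczynski}. The same
tensor structure is known as the gauge-invariant photon mass of very special relativity~\cite{Cheon,Alfaro}.

Our treatment departs from~\cite{Emelyanov} at the next step. There, the tensor is expanded in the two
projectors of an isotropic medium~\cite{Weldon}. At $k_0 = 0$, neither projector has mixed time-space
components, whereas
\beqa
\Delta\Pi^{0i}(0,\mathbf{k}) &=& m_\gamma^2\,\frac{k^i}{\bn\cdot\mathbf{k} - i0}
\eeqa
for directions $i$ orthogonal to $\bn$. Two structure functions are therefore insufficient, as is familiar
from anisotropic plasmas~\cite{Romatschke}. Moreover, the poles at $\bn\cdot\mathbf{k} = 0$ make the static
response depend on the field along the whole ray back to the hole. We therefore work with
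Eqs.~\eqref{eq:response} in position space.

\subsection{Photon modes and stability}
\label{subsec:master}

Let $(\rho,\bj)$ and $(\rho_m,\bj_m)$ be conserved external electric and magnetic sources. Define $Q$ and
$Q_m$, both vanishing at $r = 0$, by
\beqa\label{eq:Q}
\partial_+Q &=& r^2(\rho - j_r)\,, \qquad \partial_+Q_m \;=\; r^2(\rho_m - j_{m,r})\,.
\eeqa
The reduction rests on the equality $\rho_\text{ind} = j_{\text{ind},r}$. Because of it, the medium cancels
between the Gauss law and the radial Amp\`ere law, and this combination can be integrated along each ray.
Together with its magnetic counterpart, it gives (see Appendix~\ref{app:maxwell})
\beqa\label{eq:radial}
r^2E_r &=& Q - \bD\cdot\bP\,, \qquad r^2B_r \;=\; Q_m + \bD\cdot{\star}\bP\,.
\eeqa
The transverse Maxwell equations then close on $\bP$:
\bsubeqs\label{eq:master-vector}
\beqa
\Big(\partial_t^2 - \partial_r^2 + \frac{H}{r^2}\Big)\bP &=&
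-r\,(\bj_\perp + {\star}\bj_{m\perp}) - \frac{\bD Q + {\star}\bD Q_m}{r^2}\,,
\\[1mm]
H\bP &\equiv& -\bD(\bD\cdot\bP) + {\star}\bD(\bD\cdot{\star}\bP) + \kappa^2\bP\,.
\eeqa
\esubeqs
Appendix~\ref{app:maxwell} also shows that the regular solutions of this equation yield solutions of all
the Maxwell equations.

Decompose
\beqa
\bP &=& \bD\chi + {\star}\bD\psi\,, \qquad
r\,(\bj_\perp + {\star}\bj_{m\perp}) \;=\; \bD J_\chi + {\star}\bD J_\psi\,,
\eeqa
and expand all scalars in spherical harmonics, whose labels we suppress. For each $l \geq 1$ we obtain
\bsubeqs\label{eq:master}
\beqa
(\partial_t^2 + h_l)\,\chi &=& -J_\chi - Q/r^2\,, \qquad
(\partial_t^2 + h_l)\,\psi \;=\; -J_\psi - Q_m/r^2\,,
\\[1mm]
h_l &\equiv& -\partial_r^2 + \frac{l(l+1)+\kappa^2}{r^2}
\;=\; -\partial_r^2 + \frac{\lambda_l(\lambda_l+1)}{r^2}\,.
\eeqa
\esubeqs
The right-hand sides do not depend on $\kappa$. There is no $l = 0$ part in $\bP$. By
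Eq.~\eqref{eq:radial}, the electric and magnetic fluxes through any sphere centred on the hole therefore
have their vacuum values.

Anisotropic plasmas are often unstable to the growth of magnetic fields~\cite{Weibel,Romatschke}, in which
case static solutions have little meaning. This does not happen here. Without sources, the positive quantity
\beqa
\int\limits_0^\infty dr\,\Big[(\partial_t\chi)^2 + (\partial_r\chi)^2
+ \frac{l(l+1)+\kappa^2}{r^2}\,\chi^2\Big]
\eeqa
is conserved, and likewise for $\psi$. Appendix~\ref{app:relax} proves a stronger statement. If a smooth
source has no $l \geq 1$ components for $t \leq 0$ and is stationary for $t \geq t_0$, then each multipole of
$\bE$ and $\bB$ converges, at every $r > 0$, to the static solution as $t \to \infty$.

\subsection{General static solution}
\label{subsec:static}

From now on the sources are stationary and $\bj_m = 0$. The zero modes of $h_l$ are $r^{\lambda_l+1}$ and
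$r^{-\lambda_l}$. Hence the only solution that is bounded at the origin and at infinity is
\beqa\label{eq:static}
\chi(r) &=& -\int\limits_0^\infty dr'\,g_l(r,r')\Big[J_\chi(r') + \frac{Q(r')}{r'^2}\Big]\,, \qquad
g_l(r,r') \;\equiv\; \frac{r_<^{\lambda_l+1}\,r_>^{-\lambda_l}}{2\lambda_l+1}\,,
\eeqa
where $r_<$ and $r_>$ are the smaller and larger of the two radii. The same formula gives $\psi$ in terms
of $J_\psi$ and $Q_m$. The radial fields follow from Eq.~\eqref{eq:radial}, and the transverse ones are
(see Appendix~\ref{app:maxwell})
\bsubeqs\label{eq:transverse}
\beqa
r\bE_\perp &=& \bD(\partial_r\chi - U)\,, \qquad r\bB_\perp \;=\; \bD\,\partial_r\psi - {\star}\bD U\,,
\\[1mm]
U &\equiv& \int\limits_0^r dr'\,\Big(J_\chi + \frac{\kappa^2\chi}{r'^2}\Big)\,.
\eeqa
\esubeqs

In a source-free range of radii, $Q$ and $Q_m$ do not depend on $r$. There, $\chi$ and $\psi$ are linear
combinations of $r^{\lambda_l+1}$, $r^{-\lambda_l}$ and a constant. Every multipole of $\bE$ and $\bB$ is
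then a linear combination of
\beqa\label{eq:powers}
r^{\lambda_l-1}\,, \qquad r^{-\lambda_l-2}\,, \qquad r^{-2}\,, \qquad r^{-1}\,.
\eeqa
This excludes exponential screening. The list holds for any choice of integration constants, so it does not
depend on the conditions imposed at the hole.

The last power dominates at large $r$, and its coefficient is fixed by $U(\infty)$. Current conservation reads
$\partial_r(r^2j_r) = l(l+1)J_\chi$, so that $\int_0^\infty dr\,J_\chi = 0$. We integrate the static
equation for $\chi$ over $r$, noting that $\partial_r\chi$ vanishes at both ends:
\beqa
\big[l(l+1)+\kappa^2\big]\int\limits_0^\infty dr\,\frac{\chi}{r^2} &=& -\int\limits_0^\infty dr\,\frac{Q}{r^2}
\;=\; -\int\limits_0^\infty dr\,r\,(\rho - j_r)\,.
\eeqa
Inserting this in Eqs.~\eqref{eq:transverse} and summing over multipoles, we find for $r \to \infty$
\bsubeqs\label{eq:tail}
\beqa
\bE &=& \frac{\bD\Phi}{r} + \text{O}(r^{-2})\,, \qquad \bB \;=\; \frac{\bn\times\bD\Phi}{r} + \text{O}(r^{-2})\,,
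\\[1mm]
\Phi(\bn) &\equiv& \int d^3x'\,K(\bn\cdot\bn')\,\frac{\rho(\mathbf{x}') - j_r(\mathbf{x}')}{r'}\,.
\eeqa
\esubeqs
The angular kernel is summed by Dougall's expansion of the Legendre function:
\beqa\label{eq:K}
K(c) &\equiv& \sum_{l=0}^\infty\frac{2l+1}{4\pi}\,\frac{\kappa^2\,P_l(c)}{l(l+1)+\kappa^2}
\;=\; \frac{\kappa^2\,P_{\nu-1/2}(-c)}{4\cos\pi\nu}
\nonumber\\[1mm]
&=& \frac{1}{4\pi}\Big[1 - \kappa^2\Big(1 + \ln\frac{1-c}{2}\Big)\Big] + \text{O}(\kappa^4)\,,
\qquad \nu \;\equiv\; \sqrt{\tfrac14 - \kappa^2}\,.
\eeqa
None of its Legendre coefficients vanishes. The $1/r$ field is therefore absent if and only if
$\int_0^\infty dr\,r(\rho - j_r)$ is independent of the direction $\bn$.

\subsection{Static electric field}
\label{subsec:electric}

Place a charge $q$ at $\mathbf{R} = R\bn_0$, and set $\mathbf{d} = \mathbf{x} - \mathbf{R}$ and
$\cos\gamma = \bn\cdot\bn_0$. Then $J_\chi = 0$ and $Q = q\,\Theta(r-R)\,\delta^2(\bn - \bn_0)$. Since $g_l$ is
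homogeneous of degree one, the integral $\int_R^\infty dr'\,g_l(r,r')/r'^2$ depends only on $r/R$. Its
derivative with respect to $r$ is thus $g_l(r,R)/(rR)$, and Eq.~\eqref{eq:static} gives
$\partial_r\chi = -q\,\mathcal{G}$ with
\beqa\label{eq:G}
\mathcal{G}(\mathbf{x}) &\equiv& \frac{1}{4\pi}\sum_{l=0}^\infty\frac{2l+1}{2\lambda_l+1}\,
\frac{r_<^{\lambda_l}}{r_>^{\lambda_l+1}}\,P_l(\cos\gamma)\,.
\eeqa
Here $r_<$ and $r_>$ refer to $r$ and $R$. We have added the term $l = 0$, which drops out of $\bP$. With it,
$(-\nabla^2 + \kappa^2/r^2)\,\mathcal{G} = \delta^3(\mathbf{d})$. Appendix~\ref{app:green} reduces
$\mathcal{G}$ to a single integral. We also need the integrals along rays
\beqa
W &\equiv& \int\limits_0^r dr'\,\mathcal{G}(r'\bn)\,, \qquad
V \;\equiv\; \int\limits_0^r dr'\,\frac{W(r'\bn)}{r'^2}
\;=\; \int\limits_0^r dr'\,\Big(\frac{1}{r'} - \frac{1}{r}\Big)\mathcal{G}(r'\bn)\,,
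\eeqa
in terms of which $\chi = -qW$ and $U = -q\kappa^2V$. Equations~\eqref{eq:radial} and~\eqref{eq:master}
imply $E_r = \partial_r^2\chi - \kappa^2\chi/r^2$. Combining this with Eqs.~\eqref{eq:transverse}, we obtain
\beqa\label{eq:charge}
\bE &=& -\nabla\varphi\,, \qquad \varphi \;=\; q\,(\mathcal{G} - \kappa^2V)\,, \qquad
\bB \;=\; q\kappa^2\,\bn\times\nabla V\,.
\eeqa
A charge at rest thus produces a magnetic field as well.

The equation for $\mathcal{G}$ and one integration by parts in $V$ give the induced charge density
\beqa\label{eq:rho-ind}
\rho_\text{ind} &=& \frac{q\kappa^2}{r^2}\,\bD^2V \;=\; -\frac{\kappa^2}{r^2}
\Big[\varphi + q\Big(\frac{1}{R} - \frac{1}{r}\Big)\Theta(r-R)\,\delta^2(\bn-\bn_0)\Big]\,.
\eeqa
It consists of a Debye-like cloud and a line charge on the ray behind the source. Inside a ball of radius
$d \ll R$ around the source, each contributes $-q\,m_\gamma^2d^2/2$ to leading order. The flux through the
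surface of the ball is therefore $q(1 - m_\gamma^2d^2 + \dots)$. On spherical average, this mimics the Debye
length $1/(\sqrt2\,m_\gamma)$ of~\cite{Emelyanov-IAU}. It contains no term $d^2\ln d$, which was used
in~\cite{Emelyanov} to enlarge the range at which a test of the Coulomb law could detect the hole.

At large distances the analogy with Debye screening fails. Equation~\eqref{eq:tail} gives
$\Phi = qK(\cos\gamma)/R$, so that, to first order in $\kappa^2$,
\beqa\label{eq:charge-tail}
\bE &\approx& -\frac{\kappa^2q}{4\pi R\,r}\,\cot\frac{\gamma}{2}\;\hat{\boldsymbol{\gamma}}\,,
\qquad \bB \;\approx\; \bn\times\bE\,,
\eeqa
where $\hat{\boldsymbol{\gamma}}$ is the unit vector of increasing $\gamma$. At generic angles, this exceeds
the Coulomb field for $r \gtrsim R/\kappa^2$.

Equation~\eqref{eq:charge-tail} has an elementary check. A particle of charge $\pm e$ that passes through the
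Coulomb field of the source is deflected by the angle $\pm e\mathbf{I}/\omega$, where
$\mathbf{I} = q\cot(\gamma/2)\,\hat{\boldsymbol{\gamma}}/(4\pi R)$. The resulting current per solid angle at
infinity is $-\kappa^2\,\bD\cdot\mathbf{I}$, and the Gauss law then requires $r\bE_\perp = -\kappa^2\mathbf{I}$.
The $1/r$ field is thus a steady version of the electromagnetic null memory~\cite{Bieri}.

\subsection{Static magnetic field}
\label{subsec:magnetic}

\paragraph{Monopole.} For a monopole at $\mathbf{R}$, the same calculation gives $\psi = -q_mW$,
$\chi = U = 0$ and $B_r = \partial_r^2\psi - \kappa^2\psi/r^2$. Hence $\bE = 0$ and
\beqa\label{eq:monopole}
\bB &=& q_m\Big[-\nabla\mathcal{G} + \frac{\kappa^2}{r^2}\,W\,\bn\Big]\,.
\eeqa
This is easily verified. The divergence is
$q_m(-\nabla^2 + \kappa^2/r^2)\,\mathcal{G} = q_m\delta^3(\mathbf{d})$, and the curl is
$-q_m\kappa^2\,{\star}\bD W/r^3 = \kappa^2\bP/r^3$, as Eq.~\eqref{eq:response-a} requires.

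Close to the monopole, Eq.~\eqref{eq:monopole} becomes (see Appendix~\ref{app:green})
\beqa\label{eq:monopole-near}
\bB &=& \frac{q_m}{4\pi}\Big[\frac{\mathbf{d}}{d^3}
+ \frac{\kappa^2}{r^2}\,\bn\,\ln\frac{R}{d - \bn\cdot\mathbf{d}} + \text{O}\Big(\frac{\kappa^2}{R^2}\Big)\Big]\,,
\qquad d \ll R\,.
\eeqa
The leading correction points away from the hole and is concentrated behind the monopole. The flux through
every surface enclosing the monopole is exactly $q_m$, since an induced electric current cannot change
$\nabla\cdot\bB$. The field~\eqref{eq:yukawa} violates this condition at relative order $d^2/\bar r_D^2$,
which is the first order at which it differs from the vacuum field.

For $r > R$, Eqs.~\eqref{eq:radial} and~\eqref{eq:static} give
\beqa
r^2B_r &=& q_m\Big[K(\cos\gamma) + \sum_{l=1}^\infty\frac{2l+1}{4\pi}\,
\frac{l(l+1)}{\lambda_l(2\lambda_l+1)}\Big(\frac{R}{r}\Big)^{\lambda_l}P_l(\cos\gamma)\Big]\,.
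\eeqa
The whole flux reaches infinity, with the anisotropic distribution~\eqref{eq:K}.

\paragraph{Currents tangent to spheres.} Now let $\rho = \rho_m = j_r = 0$. Examples are a ring or a solenoid
whose axis passes through the hole. Then $\chi = U = 0$, and the vector potential $\bA = -\bP/r$ obeys the
London equation $(-\nabla^2 + \kappa^2/r^2)\bA = \bj$. Any such current is a superposition of currents flowing
on single spheres. For a current on the sphere $r = R$, Eq.~\eqref{eq:static} shows that each multipole is
reduced, relative to its value in the vacuum field $\bB^{(0)}$, by the factor
\beqa\label{eq:screening}
\frac{B_{r,lm}}{B_{r,lm}^{(0)}} &=& \frac{2l+1}{2\lambda_l+1}\,\Big(\frac{r_<}{r_>}\Big)^{\lambda_l - l}\,.
\eeqa
This is the law of magnetostatic screening. The factor tends to zero at infinity, and also towards the hole,
from which an applied field is thus partially expelled. The effect is strongest for the dipole, with
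$\lambda_1 - 1 \approx \kappa^2/3 \approx 5{\times}10^{-5}$.

The overall size of the screening has a bound that is independent of the source. With
$\|\cdot\|$ the norm of $L^2(\mathbb{R}^3)$, every such current of finite field energy satisfies
\beqa\label{eq:bound}
\big\|\bB - \bB^{(0)}\big\| &\leq& \frac{4\kappa^2}{9+4\kappa^2}\,\big\|\bB^{(0)}\big\|\,.
\eeqa
To prove this, write $\psi(r) = \int dk\,r^{1/2+ik}\,\hat\psi(k)$. The operator $r^2h_l$ multiplies
$\hat\psi$ by $k^2 + (l+\frac12)^2 + \kappa^2$. The source in Eq.~\eqref{eq:master} is the same as in
vacuum, so
\beqa\label{eq:multiplier}
\hat\psi - \hat\psi^{(0)} &=& -\frac{\kappa^2}{k^2 + (l+\frac12)^2 + \kappa^2}\;\hat\psi^{(0)}\,.
\eeqa
The Plancherel theorem gives
\beqa
\|\bB\|^2 &=& 2\pi\sum_{l\geq1,\,m}l(l+1)\int dk\,\Big[k^2 + \big(l+\tfrac12\big)^2\Big]\,|\hat\psi_{lm}|^2\,.
\eeqa
The multiplier in Eq.~\eqref{eq:multiplier} is largest in modulus at $l = 1$ and $k = 0$, which proves
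Eq.~\eqref{eq:bound}. To see that the constant is optimal, take the $l = 1$ current whose vacuum solution is
$\psi^{(0)} = r^{1/2}F(N^{-1}\ln r)$, with $F$ smooth and compactly supported. Its transform concentrates at
$k = 0$ as $N \to \infty$. For the value~\eqref{eq:kappa-go}, the constant is about $7{\times}10^{-5}$.

\paragraph{General currents.} Equation~\eqref{eq:multiplier} holds for both $\chi$ and $\psi$ and for any
static source. The bound~\eqref{eq:bound} therefore always applies to the transverse force
$(\bE + \bn\times\bB)_\perp = \partial_r\bP/r$, provided its vacuum norm is finite. It fails for $\bB$ itself
whenever the field~\eqref{eq:tail} is present.

As an example, take a small current loop of magnetic moment $\mathbf{m}$ at $\mathbf{R}$, for which
$\bj = \nabla\times[\mathbf{m}\,\delta^3(\mathbf{d})]$. An integration by parts in Eq.~\eqref{eq:tail} gives
$\Phi = -K'(\cos\gamma)\,\bn\cdot(\bn_0\times\mathbf{m})/R^2$. To first order in $\kappa^2$, the distant
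field has the magnitude
\beqa
|\bB| &\approx& \frac{\kappa^2\,|\bn_0\times\mathbf{m}|}{4\pi R^2\,(1-\cos\gamma)}\;\frac{1}{r}\,.
\eeqa
For a generic orientation of the loop, this overtakes the vacuum dipole field at $r \sim R/\kappa = 1/m_\gamma$.
Beyond the distance at which Eq.~\eqref{eq:yukawa} would suggest exponential suppression, the magnetic
field is thus stronger than in vacuum.

\section{Concluding remarks}

\subsection{Anisotropic emission and massive fermions}

The derivation of Eqs.~\eqref{eq:response} and~\eqref{eq:master-vector} does not use the isotropy of the
flux. For a neutral flux with a smooth angular pattern, such as that of a rotating hole, they hold with
$\kappa^2(\bn) = e^2\int\omega^{-1}\,d(d\dot N/d\Omega)$. The operator $H$ is the Hodge Laplacian of the
sphere plus $\kappa^2(\bn)$. It is self-adjoint and has a discrete spectrum. By the min-max principle, each
vacuum eigenvalue $l(l+1)$ is raised by an amount between $\min\kappa^2$ and $\max\kappa^2$. Expanding $\bP$ in
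the eigenvectors of $H$ gives radial equations of the form~\eqref{eq:master}, with $\lambda(\lambda+1)$ equal
to an eigenvalue. Power laws and the absence of growing modes therefore persist.

The results for the monopole and for currents tangent to spheres also extend to a freely escaping flux of
massive particles. In a static magnetic field, a particle moving radially gains the transverse momentum
$\pm e\bP/r$ whatever its speed. It is deflected by $\pm e\bP/(rp)$, where $p$ is its momentum. For these
sources $\bD\cdot\bP = 0$, so no charge separation or electric field arises.
Equations~\eqref{eq:monopole}, \eqref{eq:screening} and~\eqref{eq:bound} then hold with
$\kappa^2 = \alpha\int d\dot N/p$. When $\bE \neq 0$, slow particles are also accelerated along the ray. We
have not treated this, and Eq.~\eqref{eq:tail} is established only for massless fermions.

\subsection{Range of validity}

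Our solutions are exact for the mean field of the one-loop, hard-loop theory. They resum the powers of
$\alpha\ln(r/R)$ generated by that theory, but terms of order $\kappa^4$ in $\lambda_l$ may compete with
two-loop corrections. The hard-loop expansion requires $l^2 \ll T_HR$. The singularities on the ray behind a
point source should therefore be regarded as smoothed over an angle of order $(T_HR)^{-1/2}$.

We have also treated the hole as a point. The region $r \sim r_H$ can change the integration constants,
though not the powers~\eqref{eq:powers}. For a multipole that grows as $Cr^{\lambda_l-1}$ near the hole,
dimensional analysis suggests admixtures of the other three powers with coefficients of order
$Cr_H^{2\lambda_l+1}$, $Cr_H^{\lambda_l+1}$ and $Cr_H^{\lambda_l}$. These vanish as $r_H/R \to 0$. Their
values would require the polarisation tensor near the horizon, which we have not computed.

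\begin{appendix}

\section{Hawking modes in external field}
\label{app:modes}

The Maxwell and massless Dirac equations are conformally invariant. The Schwarzschild exterior is conformal
to $dt^2 - dr_*^2 - a^2d\Omega^2$, where $r_*$ is the tortoise coordinate and $a = r(1-r_H/r)^{-1/2}$. Since
$a/r_* = 1 + \text{O}[(r_H/r)\ln(r/r_H)]$, we may use the flat-space equations far from the hole, with
$r_*$ renamed $r$.

Each of the four emitted states is a Weyl particle of charge $\hat e = \pm e$. Write its wave function as
$\Psi/r$ and set $\sigma_r = \bs\cdot\bn$. The Weyl equation is
\bsubeqs
\beqa
0 &=& (\partial_t + i\hat eA^0)\Psi + \sigma_r(\partial_r - i\hat eA_r)\Psi + \frac{1}{r}\,\mathcal{D}\Psi\,,
\\[1mm]
\mathcal{D} &\equiv& \bs\cdot\bD - \sigma_r - i\hat e\,r\,\bs\cdot\bA_\perp\,.
\eeqa
\esubeqs
The other helicity has $\bs \to -\bs$ and gives the same result. Because $\{\bs\cdot\bD,\sigma_r\} = 2$, the
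operator $\mathcal{D}$ anticommutes with $\sigma_r$.

A gauge transformation shifts $A^0 - A_r$ by $\partial_+$ of the gauge function. Integrating outwards from
the hole, we can thus set $A^0 = A_r$. In this gauge $r(\bE + \bn\times\bB)_\perp = -\partial_+(r\bA_\perp)$,
so that $\bP \equiv -r\bA_\perp$ obeys Eq.~\eqref{eq:response-b} and vanishes at the origin. Split
$\Psi = \eta + \zeta$ with $\sigma_r\eta = \eta$ and $\sigma_r\zeta = -\zeta$. Then
\beqa
\partial_+\eta &=& -\frac{1}{r}\,\mathcal{D}\zeta\,, \qquad
(\partial_- + 2i\hat eA^0)\,\zeta \;=\; -\frac{1}{r}\,\mathcal{D}\eta\,.
\eeqa

The occupied modes are purely outgoing far from the hole. We therefore expand
$(\eta,\zeta) = e^{-i\omega(t-r)}\sum_{s\geq0}\omega^{-s}(\eta_s,\zeta_s)$. This gives $\zeta_0 = 0$ and
\beqa\label{eq:recursion}
\partial_+\eta_s &=& -\frac{1}{r}\,\mathcal{D}\zeta_s\,, \qquad
2i\zeta_{s+1} \;=\; (\partial_- + 2i\hat eA^0)\,\zeta_s + \frac{1}{r}\,\mathcal{D}\eta_s\,.
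\eeqa
The leading amplitude $\eta_0$ is constant along rays, so it equals the transmitted amplitude $\xi(\bn)$ of
the unperturbed mode. Next, $\zeta_1 = \mathcal{D}\xi/(2ir)$, whose field-dependent part is
$-\frac12\hat e\,(\bs\cdot\bA_\perp)\,\xi$. The charge density and current of the mode satisfy
\bsubeqs
\beqa
r^2(\rho - j_r) &=& 2\hat e\,|\zeta|^2 \;=\; \text{O}(\omega^{-2})\,,
\\[1mm]
r^2\bj_\perp &=& 2\hat e\,\text{Re}\big(\eta^\dagger\bs_\perp\zeta\big)
\;=\; r^2\bj_\perp\big|_{A=0} - \frac{e^2|\xi|^2}{\omega}\,\bA_\perp + \text{O}(\omega^{-2})\,,
\eeqa
\esubeqs
where we used $\text{Re}(\xi^\dagger\sigma_i\sigma_j\xi) = \delta_{ij}|\xi|^2$.

The field-independent terms cancel between electrons and positrons. The quantity $|\xi|^2$ is the particle
flux of the mode per solid angle. Summed with the occupation numbers over angular modes and the four states,
it becomes
\beqa
\frac{d\dot N}{4\pi} &=& \frac{4}{4\pi}\,\frac{d\omega}{2\pi}\,\frac{\Gamma_\omega}{e^{\beta\omega}+1}\,.
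\eeqa
Hence $\bj_{\text{ind}\perp} = -\kappa^2\bA_\perp/r^2$ and $j_{\text{ind},r} = \rho_\text{ind}$, with $\kappa$
given by Eq.~\eqref{eq:kappa}. This is Eq.~\eqref{eq:response-a}. The current of each mode is conserved,
which gives Eq.~\eqref{eq:response-c}.

For a field with angular scale $1/l$ and radial and temporal scales $r/l$, each further step
of~\eqref{eq:recursion} brings a factor of order $l^2/(\omega r)$. The field must be weak enough to change the
energy only slightly and to deflect by much less than $1/l$. The expansion does not cover modes with
$\omega r \lesssim 1$, but their share of the integral~\eqref{eq:kappa} is only $\text{O}(r_H^2/r^2)$. For a
point monopole, the potential in our gauge is regular except on the ray behind it, and the derivation
applies off that ray. The result~\eqref{eq:response} involves only $\bE$ and $\bB$, and we use it in that form
for distributed magnetic charge too.

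\section{Reduction of Maxwell equations}
\label{app:maxwell}

Let $\bar\rho = \rho + \rho_\text{ind}$ and $\bar{\bj} = \bj + \bj_\text{ind}$. The Maxwell equations are
$\nabla\cdot\bE = \bar\rho$, $\nabla\times\bB - \partial_t\bE = \bar{\bj}$, $\nabla\cdot\bB = \rho_m$ and
$\nabla\times\bE + \partial_t\bB = -\bj_m$. Any vector field obeys
\bsubeqs
\beqa
r^2\,\nabla\cdot\mathbf{V} &=& \partial_r(r^2V_r) + \bD\cdot(r\mathbf{V}_\perp)\,,
\\[1mm]
r\,\nabla\times\mathbf{V} &=& -\bn\,(\bD\cdot{\star}\mathbf{V}_\perp)
+ {\star}\big[\partial_r(r\mathbf{V}_\perp) - \bD V_r\big]\,.
\eeqa
\esubeqs
As in the vacuum theory of black-hole perturbations~\cite{Teukolsky}, we use null components:
\beqa
\mathcal{E} &=& r^2E_r\,, \quad \mathcal{B} \;=\; r^2B_r\,, \quad
\mathbf{f} \;=\; r(\bE_\perp + {\star}\bB_\perp)\,, \quad \mathbf{g} \;=\; r(\bE_\perp - {\star}\bB_\perp)\,.
\eeqa
Sums and differences of the Maxwell equations then read
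\bsubeqs\label{eq:null}
\beqa
\partial_+\mathcal{E} + \bD\cdot\mathbf{f} &=& r^2(\bar\rho - \bar j_r)\,,
\label{eq:null-a}\\
\partial_+\mathcal{B} - \bD\cdot{\star}\mathbf{f} &=& r^2(\rho_m - j_{m,r})\,,
\label{eq:null-b}\\
\partial_-\mathbf{f} + (\bD\mathcal{E} + {\star}\bD\mathcal{B})/r^2 &=& -r\,(\bar{\bj}_\perp + {\star}\bj_{m\perp})\,,
\label{eq:null-c}\\
\partial_+\mathbf{g} - (\bD\mathcal{E} - {\star}\bD\mathcal{B})/r^2 &=& -r\,(\bar{\bj}_\perp - {\star}\bj_{m\perp})\,,
\label{eq:null-d}\\
\partial_-\mathcal{E} - \bD\cdot\mathbf{g} &=& -r^2(\bar\rho + \bar j_r)\,,
\label{eq:null-e}\\
\partial_-\mathcal{B} - \bD\cdot{\star}\mathbf{g} &=& -r^2(\rho_m + j_{m,r})\,.
\label{eq:null-f}
\eeqa
\esubeqs
We have $\mathbf{f} = \partial_+\bP$ and $\bar\rho - \bar j_r = \rho - j_r$. Integrating
Eqs.~\eqref{eq:null-a} and~\eqref{eq:null-b} from the origin therefore gives Eq.~\eqref{eq:radial}. Inserting
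that result and $r\bj_{\text{ind}\perp} = \kappa^2\bP/r^2$ in Eq.~\eqref{eq:null-c} gives
Eq.~\eqref{eq:master-vector}.

Conversely, let $\bP$ solve Eq.~\eqref{eq:master-vector} and be regular, in the sense that
$\bP = \text{O}(r^{3/2})$ and $\partial_\pm\bP \to 0$ at the origin. Define $\mathcal{E}$ and $\mathcal{B}$ by
Eq.~\eqref{eq:radial}. Define $r^2\rho_\text{ind}$ and $\mathbf{g}$ by integrating
Eqs.~\eqref{eq:response-c} and~\eqref{eq:null-d} from zero at the origin. It remains to check
Eqs.~\eqref{eq:null-e} and~\eqref{eq:null-f}. Let $C$ and $C_m$ be the differences between their left and right
sides. The first four equations imply
\beqa
\partial_+C &=& 2r^2\big(\partial_t\bar\rho + \nabla\cdot\bar{\bj}\big) \;=\; 0\,, \qquad
\partial_+C_m \;=\; 2r^2\big(\partial_t\rho_m + \nabla\cdot\bj_m\big) \;=\; 0\,.
\eeqa
Both $C$ and $C_m$ vanish at the origin, and hence everywhere.

For static fields with $\bj_m = 0$, the radial Faraday law says that $r\bE_\perp$ is a gradient on the sphere.
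The part ${\star}\bD\,\partial_r\psi$ of $\mathbf{f}$ thus belongs to $r\,{\star}\bB_\perp$. The transverse
Amp\`ere law is
\beqa
\partial_r(r\,{\star}\bB_\perp) - {\star}\bD\mathcal{B}/r^2 &=& r\bj_\perp + \kappa^2\bP/r^2\,,
\eeqa
so the gradient part of $r\,{\star}\bB_\perp$ is $\bD U$. These two facts and $\mathbf{f} = \partial_r\bP$ give
Eqs.~\eqref{eq:transverse}.

\section{Relaxation to static solution}
\label{app:relax}

Fix a real spherical harmonic with $l \geq 1$. We treat $\chi$; the argument for $\psi$ is identical. Let
$S(t,r)$ be the right-hand side of its equation~\eqref{eq:master}. Let $S_\infty$ and $\chi_\infty$ be the
source and the solution~\eqref{eq:static} of the final stationary state. For $t \geq t_0$, Eq.~\eqref{eq:Q}
shows that $\delta S = S - S_\infty$ is supported in $r \geq t - t_0 + r_1$. Both $\delta S$ and
$\partial_r\delta S$ are $\text{O}(r^{-2})$, uniformly in $t$. In the norm of $L^2(dr)$, therefore,
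\beqa\label{eq:source-decay}
\|\delta S\| + \|h_l^{1/2}\delta S\| &\leq& \text{const}\cdot(1+t)^{-3/2}\,.
\eeqa

The operator $h_l$ is turned into multiplication by $k^2$ by the unitary Hankel transform with kernel
$s(kr) = \sqrt{kr}\,J_{\lambda_l+1/2}(kr)$; see, e.g.,~\cite{Planchon}. We denote this transform by a tilde
and set
\beqa
Z(t,k) &\equiv& \partial_t\tilde\chi + ik\tilde\chi - i\tilde S_\infty/k\,, \qquad\text{so that}\qquad
\partial_tZ \;=\; ikZ + \delta\tilde S\,.
\eeqa
The retarded solution has $Z(0,k) = -i\tilde S_\infty/k$. Now $S_\infty$ is square integrable, and
$\|\tilde S_\infty/k\|^2 = \int dr\,S_\infty\chi_\infty$ is finite. Hence $(1+k)Z(0,k)$ lies in $L^2(dk)$. The
bound~\eqref{eq:source-decay} is integrable in time, so $(1+k)\,e^{-ikt}Z$ converges in $L^2(dk)$ as
$t \to \infty$.

The difference $\delta\chi = \chi - \chi_\infty$ and its derivatives are
\bsubeqs
\beqa
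\delta\chi &=& \text{Im}\int_0^\infty dk\,k^{-1}s(kr)\,Z\,,
\\[1mm]
\partial_t\delta\chi &=& \text{Re}\int_0^\infty dk\,s(kr)\,Z\,, \qquad
\partial_r\delta\chi \;=\; \text{Im}\int_0^\infty dk\,s'(kr)\,Z\,.
\eeqa
\esubeqs
Each of the three kernels, divided by $1+k$, is square integrable. Up to an error that tends to zero, each
integral is thus the Fourier transform at time $t$ of a fixed integrable function. By the Riemann--Lebesgue
lemma, all three tend to zero. Since $Q$ and $Q_m$ become stationary at any fixed $r$, the fields $\mathcal{E}$,
$\mathcal{B}$ and $\mathbf{f}$ converge.

For $\mathbf{g}$ we need control near the origin. As $s(x) = \text{O}(x^{\lambda_l+1})$ with
$\lambda_l \geq 1$, the Cauchy--Schwarz inequality gives
\beqa
|\delta\chi| &\leq& \|kZ\|\,\|k^{-2}s(kr)\| \;\leq\; \text{const}\cdot r^{3/2}\,,
\eeqa
uniformly in $t$. In the same way, the first derivatives are $\text{O}(r^{1/2})$, so the solution is regular in
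the sense of Appendix~\ref{app:maxwell}. At late times, Eq.~\eqref{eq:null-d} expresses the deviation of
$\mathbf{g}$ from its static value through integrals of $\delta\chi/r'^2$ and $\delta\psi/r'^2$ along the ray
$0 < r' < r$. These tend to zero by dominated convergence.

\section{Static Green function}
\label{app:green}

Set $\tau_0 = |\ln(r/R)|$ and $p = l + \frac12$. The identities
\bsubeqs
\beqa
\frac{e^{-\tau_0\sqrt{p^2+\kappa^2}}}{\sqrt{p^2+\kappa^2}} &=&
\int\limits_{\tau_0}^\infty d\tau\,e^{-p\tau}J_0\Big(\kappa\sqrt{\tau^2-\tau_0^2}\Big)\,,
\\[1mm]
\sum_{l=0}^\infty e^{-p\tau}P_l(\cos\gamma) &=& (2\cosh\tau - 2\cos\gamma)^{-1/2}\,,
\eeqa
\esubeqs
the second of them differentiated with respect to $\tau$, turn Eq.~\eqref{eq:G} into
\beqa
\mathcal{G} &=& \frac{1}{4\pi\sqrt{rR}}\int\limits_{\tau_0}^\infty d\tau\,
\frac{\sinh\tau\;J_0\big(\kappa\sqrt{\tau^2-\tau_0^2}\,\big)}{(2\cosh\tau - 2\cos\gamma)^{3/2}}\,.
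\eeqa
For $\kappa = 0$ this is $1/(4\pi d)$. Since $|J_0| \leq 1$, we have $|\mathcal{G}| \leq 1/(4\pi d)$ for all
$\kappa$.

The difference $\mathcal{G} - 1/(4\pi d)$ is the Coulomb potential of the density $-\kappa^2\mathcal{G}/r^2$.
By the last bound, it is $\text{O}(\kappa^2/R)$ near the source and grows at most logarithmically towards the
origin. Near the source, the density is $-\kappa^2/(4\pi R^2d)$ plus a bounded remainder. The singular term
has the potential $\kappa^2d/(8\pi R^2)$, whose gradient is bounded. For $d \ll R$ and $\kappa \lesssim 1$, it
follows that
\bsubeqs
\beqa
-\nabla\mathcal{G} &=& \frac{\mathbf{d}}{4\pi d^3} + \text{O}\Big(\frac{\kappa^2}{R^2}\Big)\,,
\\[1mm]
W &=& \int\limits_0^r\frac{dr'}{4\pi|r'\bn - \mathbf{R}|} + \text{O}(\kappa^2)
\;=\; \frac{1}{4\pi}\ln\frac{R(1+\cos\gamma)}{d - \bn\cdot\mathbf{d}} + \text{O}(\kappa^2)\,.
\eeqa
\esubeqs
Substitution in Eq.~\eqref{eq:monopole} gives Eq.~\eqref{eq:monopole-near}.

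\end{appendix}

\end{document}
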